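\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\CF}{\mathcal F}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\sou}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ce}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{id}

\begin{document}

\title{Finite algebraic theories, growth, and simple functors}
\author{Claude}
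\date{Autonomous unpublished manuscript}

\begin{abstract}
The category of finite sets and correspondences is the algebraic theory of semilattices. We study the linear representations of an arbitrary algebraic theory with finite free algebras, over an arbitrary field. The dimensions of a finitely generated representation grow like $n^db^n$ for some integers $b$ and $d$. We prove that the representations with at most a given growth, modulo those of slower growth, are the modules over an explicit finite-dimensional algebra, constructed from the algebras of cardinality~$b$. We deduce a parametrization of all indecomposable injective functors and of all simple functors, together with the asymptotic dimension of each simple functor.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Several much studied categories share a common form. One fixes a kind of algebraic structure for which the free algebra $L(X)$ on a finite set $X$ is finite, and one takes as morphisms from $X$ to $Y$ the $Y$-tuples of elements of~$L(X)$. We call such a category a {\em finite algebraic theory}. Semilattices give the category of finite sets and correspondences. Modules over a finite ring or semiring give categories of matrices. Sets with no operation give the opposite of the category of finite sets. Every finite group, lattice, or semigroup gives a further example, through the variety which it generates.

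The functors from these categories to vector spaces over a field $k$ have been analyzed one family at a time. For correspondences, Bouc and Th\'evenaz~\cite{BT1} proved that simple functors grow exponentially and deduced that finitely generated functors have finite length. They later found the dimensions of the simple functors~\cite{BT3}. Gitlin~\cite{Gi} obtained finite length for idempotent semirings and infinite~$k$, by means of a criterion of Wiltshire-Gordon~\cite{WG}. For matrices over a finite field, the simple functors grow polynomially if this field is~$k$, and exponentially if the two characteristics differ (Kuhn \cite{Ku1,Ku2}). Djament and Gaujal~\cite{DG} classified the simple functors for finite rings of order invertible in~$k$, and Djament, Touz\'e and Vespa~\cite{DTV} showed how the two kinds of growth combine over an additive category. For sets with no operation, Tosteson~\cite{To} studied the characters of finitely generated functors in characteristic zero.

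We treat here all finite algebraic theories and all fields at once. By the work of Sam and Snowden~\cite{SS}, the dimension of a nonzero finitely generated functor at a set of cardinality $n$ is asymptotic to a multiple of $n^db^n$. We determine what lies behind the two integers $b$ and~$d$. A finite algebra $B$ has a finite-dimensional enveloping algebra~$\CU_B$, and we form the skew group algebra
$$\Lambda_{B,d}=\CU_B^{\otimes d}\rtimes\big(\Sigma_d\times\Aut(B)\big)\,.$$
Our first main result says that the category of finitely generated functors of dimension $O(n^db^n)$, modulo those of dimension $o(n^db^n)$, is equivalent to the category of finite-dimensional modules over $\prod_{|B|=b}\Lambda_{B,d}$ (Theorem~\ref{layers}). It follows that the indecomposable injective functors are parametrized by the triples $(B,d,W)$, where $W$ is a simple $\Lambda_{B,d}$-module (Theorem~\ref{injectives}).

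Our second main result is the classification of the simple functors (Theorem~\ref{simples}). They correspond to the triples satisfying an explicit condition, which we call {\em reduced}, and
$$\dim S_{B,d,W}(n)\;\sim\;\frac{\dim W}{d!\,|\Aut(B)|\,|B|^d}\;n^d\,|B|^n\,.$$
The nonzero evaluations of the simple functors at $X$ are the irreducible representations of the monoid of endomorphisms of $X$ in the theory (see Section~2 of~\cite{BT1}). So the theorem gives, for instance, the growth of each family of irreducible representations of the matrix monoids over any finite semiring. We obtain the leading term only, and do not have a closed formula in general.

For a variety of groups and $k$ of characteristic~$p$, a triple is reduced exactly when $B$ has no nontrivial normal $p$-subgroup (Theorem~\ref{groups}). For semilattices, all the algebras $\CU_B$ vanish, and this accounts for the exponential behavior found in~\cite{BT1}. The same vanishing holds in characteristic zero for every variety with a Taylor term. The simple functors are then indexed by all finite algebras, together with an irreducible representation of their automorphism group (Theorem~\ref{exponential}).

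Apart from the formalism of quotient categories~\cite{Ga}, the only external result needed for the main theorems is the theorem of Sam and Snowden, stated in Section~\ref{S-functors}. Several ideas are borrowed. The functors $F_A$ generalize the functors of lattices of~\cite{BT2}. The modules of Section~\ref{S-modules} are those of Beck~\cite{Be}. The graded functors of Section~\ref{S-graded} are modeled on the constructions of Powell~\cite{Po} and Djament~\cite{Dj} for vector spaces over a finite field, where Djament conjectured a description of the present kind. Cross effects go back to Eilenberg and Mac~Lane~\cite{EM}, and the case $b=1$ of Theorem~\ref{layers} is a variant of the known description of polynomial functors modulo those of lower degree \cite{Pi,DV}.


\section{Functors on a finite algebraic theory}\label{S-functors}

\noindent
We fix once and for all a field $k$ and a locally finite variety~$\CV$, that is, a class of algebraic structures defined by identities, whose finitely generated members are finite. The letters $A$ and $B$ denote nonempty finite algebras in~$\CV$. The letters $E,X,Y$ denote finite sets, nonempty unless otherwise stated, and $\sou n=\{1,\ldots,n\}$. The elements of the free algebra $L(X)$ are called {\em terms}. The {\em index} of a congruence $\theta$ of $A$ is $|A/\theta|$. There are finitely many algebras of cardinality $b$ up to isomorphism, since they are quotients of~$L(\sou b)$.

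\begin{definition}
The {\em theory} $\CT$ of $\CV$ is the category whose objects are the nonempty finite sets, the set of morphisms from $X$ to $Y$ being $\CT(Y,X)=L(X)^Y$. Composition is substitution of terms, and the identity of $X$ is the tuple $\xi_X$ of free generators. A {\em functor} always means a functor from $\CT$ to $k$-vector spaces.
\end{definition}

When $\CV$ is the variety of join-semilattices with zero, $L(X)$ is the set of subsets of $X$ and $\CT(Y,X)$ is the set of correspondences. Leaving out the empty set does not change the category of functors in this case, because it is a retract of every object.

We write $f\cdot u$ for the action of $f\in k\CT(Y,X)$ on $u\in M(X)$, and $\langle u\rangle$ for the subfunctor generated by~$u$. We abbreviate $M(\sou n)$ to~$M(n)$. Any map $Y\to X$ defines a morphism from $X$ to~$Y$, which repeats or deletes coordinates. Those which delete coordinates are called {\em projections}. Each set is a retract of every larger one.

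A morphism $f\in\CT(Y,X)$ defines a map $A^X\to A^Y$ for every algebra~$A$. Hence there is a functor $F_A$ such that $F_A(X)$ has basis $\{[z]\mid z\in A^X\}$. We have
$$F_A(X\sqcup Y)=F_A(X)\otimes F_A(Y)\qquad\text{and}\qquad F_{L(E)}=k\CT(-,E)\,.$$
The functor $F_A$ is generated by a tuple listing all the elements of~$A$. So the finitely generated functors are the quotients of finite direct sums of functors~$F_A$.

\begin{theorem}[Sam and Snowden, Section 8.1 of~\cite{SS}]\label{SamSnowden}
Let $M$ be a finitely generated contravariant functor from nonempty finite sets and surjections to $k$-vector spaces. Then $M$ is noetherian, and there are polynomials $p_1,\ldots,p_r$ such that $\dim M(n)=\sum_jp_j(n)\,j^n$ for all large~$n$.
\end{theorem}

The restriction of $F_A$ to surjections is a finite sum of representable functors, indexed by the nonempty subsets of~$A$. Therefore both conclusions hold for finitely generated functors on~$\CT$. We use freely the fact that subfunctors of finitely generated functors are finitely generated. If $M\neq0$, then $M(n)\neq0$ for all large~$n$. Thus, for $M$ finitely generated and nonzero, $\dim M(n)\sim\kappa\,n^db^n$ for some $\kappa>0$ and some integers $b\geq1$, $d\geq0$.

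\begin{definition}
The pair $(b,d)$ is the {\em type} of~$M$. Types are ordered lexicographically. We let $\CF_{b,d}$ be the category of finitely generated functors with $\dim M(n)=O(n^db^n)$ and $\CF_{b,d}^-$ the Serre subcategory of those with $\dim M(n)=o(n^db^n)$. When $b$ and $d$ are fixed, the objects of $\CF^-_{b,d}$ are called {\em negligible} and the objects of $\CF^-_{b,0}$ are called {\em small}.
\end{definition}

We also need an elementary notion of degree. For $\eps\in\{0,1\}^m$, put $|\eps|=\sum\eps_i$. A function from $\{0,1\}^m$ to a vector space is given by a unique polynomial in $\eps_1,\ldots,\eps_m$ with square-free monomials. It has degree $<r$ if and only if its alternating sum over each $r$-dimensional face of the cube is zero. When several functions are combined by a multilinear map, the degree of the result is at most the sum of the degrees.


\section{Ideals and annihilators}\label{S-ideals}

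\noindent
The purpose of this section is to read the integer $b$ from congruences. We do this by treating $F_A$ like a commutative ring.

A {\em polynomial map} $A^X\to A^Y$ is a map $z\mapsto f(c,z)$, where $f$ is a morphism of $\CT$ and $c$ is a fixed tuple of elements of~$A$.

\begin{definition}
An {\em ideal} of $F_A$ is a family of subspaces $I(X)\subseteq F_A(X)$ preserved by all polynomial maps. The {\em product} $II'$ is the ideal generated by the elements $w\otimes w'$ with $w\in I(X)$ and $w'\in I'(Y)$. For a congruence $\theta$ of~$A$, the ideal $J_\theta$ is the kernel of $F_A\to F_{A/\theta}$.
\end{definition}

The product is commutative and associative, with unit~$F_A$, and $II'\subseteq I\cap I'$. The tensor products of generators of $I$ with generators of $I'$ generate~$II'$. A surjective homomorphism of algebras maps ideals onto ideals and preserves products.

\begin{lemma}\label{ideals}
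\leavevmode
\begin{enumerate}
\item[(a)] The ideal generated by $[a]-[a']$, where $a,a'\in A$, is $J_\theta$, where $\theta$ is the congruence generated by $(a,a')$.
\item[(b)] For $m\geq1$, the space $J_\theta^m(X)$ is spanned by the sums
$$\sum_{\eps\in\{0,1\}^m}(-1)^{|\eps|}\,[p(a_{1,\eps_1},\ldots,a_{m,\eps_m})]\,,$$
where $p:A^m\to A^X$ is a polynomial map and $(a_{i,0},a_{i,1})\in\theta$ for all~$i$.
\item[(c)] If $J_\theta$ contains a product of ideals, it contains one of them.
\item[(d)] Every ideal $I$ contains a product $J_{\theta_1}\cdots J_{\theta_r}$, with $r\geq0$, such that $I\subseteq J_{\theta_i}$ for all~$i$.
\item[(e)] If $\theta_1,\ldots,\theta_r$ have index at most~$b$, then $(J_{\theta_1}\cdots J_{\theta_r})(n)$ has codimension $O(n^{r-1}b^n)$ in~$F_A(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) and (b). The space $J_\theta(X)$ is spanned by the differences of two congruent tuples which differ in one coordinate. So $J_\theta$ is generated by the elements $[a]-[a']$ with $(a,a')\in\theta$, and this gives~(b). For any ideal~$I$, the pairs $(a,a')$ with $[a]-[a']\in I(1)$ form an equivalence relation preserved by unary polynomial maps, hence a congruence. This gives~(a).

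(c) A tensor product of nonzero elements of $F_{A/\theta}$ is nonzero.

(d) We use induction on~$|A|$. The zero ideal is $J_\theta$ where $\theta$ is equality. If $|A|=1$, the only other ideal is the empty product~$F_A$. Suppose that $|A|\geq2$ and let $w=\sum\lambda_z[z]\in I(X)$, with $\lambda_a\neq0$ for some $a\in A^X$. For each $c\in A^X-\{a\}$, choose $x(c)\in X$ with $c_{x(c)}\neq a_{x(c)}$. The linear map
$$[z]\longmapsto\bigotimes_{c\neq a}\big([z_{x(c)}]-[c_{x(c)}]\big)$$
is a signed sum of polynomial maps and it kills every $[z]$ with $z\neq a$. Applying it to $w$ and using~(a), we find that $I$ contains a product $\prod_i J_{\psi_i}$ in which no $\psi_i$ is equality. By induction applied to $A/\psi_i$, the ideal $I+J_{\psi_i}$ contains a product $I_i$ of ideals $J_\theta$ containing~$I$. Then $\prod_iI_i\subseteq\prod_i(I+J_{\psi_i})\subseteq I$.

(e) The case $r=1$ is clear. Write $F_A(1)=C\oplus J_{\theta_1}(1)$, with $\dim C\leq b$. Then
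$$F_A(n)=\big(C^{\otimes(n-1)}\otimes F_A(1)\big)\oplus\bigoplus_{j=1}^{n-1}C^{\otimes(j-1)}\otimes J_{\theta_1}(1)\otimes F_A(n-j)\,.$$
The product contains $C^{\otimes(j-1)}\otimes J_{\theta_1}(1)\otimes(J_{\theta_2}\cdots J_{\theta_r})(n-j)$, so the estimate follows by induction on~$r$.
\end{proof}

\begin{notation}
Let $M$ be a functor and $u\in M(E)$. For $w\in F_{L(E)}(Y)=k\CT(Y,E)$, we set
$$u*w=([\xi_E]\otimes w)\cdot u\;\in M(E\sqcup Y)\,.$$
The {\em annihilator} $\Ann(u)$ consists of all $w$ such that $u*w=0$.
\end{notation}

A polynomial map of $L(E)$ has the form $p(z)=f(\xi_E,z)$, and $u*p(w)$ is the image of $u*w$ under the morphism $(x,z)\mapsto(x,f(x,z))$. Hence $\Ann(u)$ is an ideal of~$F_{L(E)}$. Note also that $w\cdot u$ is a projection of $u*w$.

\begin{proposition}\label{support}
The functor $\langle u\rangle$ has dimension $o(b^n)$ if and only if every congruence $\theta$ of $L(E)$ such that $\Ann(u)\subseteq J_\theta$ has index $<b$.
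\end{proposition}

\begin{proof}
Let $N=F_{L(E)}/\Ann(u)$. The space $N(Y)$ embeds in $\langle u\rangle(E\sqcup Y)$. If $\Ann(u)\subseteq J_\theta$, it follows that $\dim\langle u\rangle(|E|+n)\geq|L(E)/\theta|^n$, which proves one implication. Since $\langle u\rangle$ is a quotient of~$N$, the other follows from parts (d) and (e) of Lemma~\ref{ideals}.
\end{proof}


\section{Modules over a finite algebra}\label{S-modules}

\noindent
We now define the algebras $\Lambda_{B,d}$ and attach a functor to each of their modules. We put $b=|B|$ and $G=\Aut(B)$.

\begin{definition}
The {\em enveloping algebra} $\CU_B$ is the associative $k$-algebra generated by orthogonal idempotents $1_c$ ($c\in B$) with sum~$1$, and by elements
$$\partial_xt(a)\in1_{t(a)}\,\CU_B\,1_{a_x}\qquad\big(t\in L(X),\ a\in B^X,\ x\in X\big)\,,$$
subject to the following relations.
\begin{enumerate}
\item[(a)] If $x,x'\in X$, then $\partial_xx'(a)$ is equal to $1_{a_x}$ if $x=x'$, and to $0$ otherwise.
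\item[(b)] (Chain rule.) If $t\in L(Y)$ and $f\in\CT(Y,X)$, then
$$\partial_x(t\circ f)(a)=\sum_{y\in Y}\partial_yt(f(a))\;\partial_xf_y(a)\,.$$
\end{enumerate}
\end{definition}

This algebra may be zero. Its modules are the $k$-linear Beck modules over~$B$. For orientation, if $B$ is a group they amount to the $kB$-modules $V$ such that $V\rtimes B$ lies in~$\CV$. If $\CV$ is the variety of modules over a ring~$R$, they amount to modules over $k\otimes_{\mathbb Z}R$.

\begin{notation}\label{Pi}
We often use the elements of $B$ as free variables, and we let $\iota\in B^B$ be the identity tuple. Let $\tau$ be one more variable and let $\Pi=L(B\sqcup\{\tau\})$, which is a finite monoid under substitution for~$\tau$. For $p\in\Pi$ and $c\in B$, put $p(c)=p(\iota,c)\in B$ and $p'(c)=\partial_\tau p(\iota,c)\in\CU_B$.
\end{notation}

The chain rule gives $(pq)'(c)=p'(q(c))\,q'(c)$. It also gives $\partial_xt(a)=p'(a_x)$, where $p$ is obtained from $t$ by replacing $x$ by $\tau$ and every other variable $x'$ by the variable~$a_{x'}$. Therefore the elements $p'(c)$ span~$\CU_B$, which is thus finite-dimensional. Moreover, $\Pi$ acts on every $\CU_B$-module through $p\mapsto\sum_cp'(c)$.

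The group $G$ acts on $\CU_B$ by $1_c\mapsto1_{gc}$ and $\partial_xt(a)\mapsto\partial_xt(ga)$. It acts diagonally on $\CU_B^{\otimes d}$, and the symmetric group $\Sigma_d$ permutes the factors.

\begin{definition}
For $d\geq0$, let $\Lambda_{B,d}=\CU_B^{\otimes d}\rtimes(\Sigma_d\times G)$ be the skew group algebra. In particular $\Lambda_{B,0}=kG$.
\end{definition}

All modules over these algebras are assumed to be finite-dimensional. A module $W$ over $\CU_B^{\otimes d}$ decomposes as $\bigoplus_{c\in B^d}W_c$ by means of the idempotents. Let $\Gen(X,B)$ be the set of tuples $a\in B^X$ which generate~$B$, and put
$$\widetilde\Phi_W(X)=\bigoplus_{a\in\Gen(X,B)}\;\bigoplus_{x\in X^d}W_{(a_{x_1},\ldots,a_{x_d})}\,.$$
We write $(a,x,v)$ for the element $v$ of the summand indexed by $(a,x)$. For $f\in\CT(Y,X)$, we set
$$f\cdot(a,x,v)=\sum_{y\in Y^d}\Big(f(a),\;y,\;\big(\partial_{x_1}f_{y_1}(a)\otimes\cdots\otimes\partial_{x_d}f_{y_d}(a)\big)v\Big)$$
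if $f(a)$ generates~$B$, and $f\cdot(a,x,v)=0$ otherwise. The relations of $\CU_B$ show that $\widetilde\Phi_W$ is a functor. If $W$ is a $\Lambda_{B,d}$-module, then $\Sigma_d\times G$ acts on this functor by
$$(\sigma,g)(a,x,v)=\big(ga,\;x\circ\sigma^{-1},\;(\sigma,g)v\big)\,.$$

\begin{definition}
For a $\Lambda_{B,d}$-module~$W$, we let $\Phi_W$ be the subfunctor of fixed points of $\Sigma_d\times G$ in~$\widetilde\Phi_W$.
\end{definition}

\begin{lemma}\label{Phi}
\leavevmode
\begin{enumerate}
\item[(a)] The functor $\Phi_W$ is finitely generated, and
$$\dim\Phi_W(n)=\frac{\dim W}{d!\,|G|\,b^d}\;n^db^n+o(n^db^n)\,.$$
\item[(b)] If $W$ is induced from a $\CU_B^{\otimes d}$-module~$W_1$, then $\Phi_W\cong\widetilde\Phi_{W_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $(a,x,v)$, let $X\to X'$ be the surjection which identifies the points outside $\{x_1,\ldots,x_d\}$ on which $a$ takes the same value. Then $|X'|\leq b+d$, and $(a,x,v)$ is in the image of the corresponding map $\widetilde\Phi_W(X')\to\widetilde\Phi_W(X)$. So $\widetilde\Phi_W$ is finitely generated, and so is~$\Phi_W$.

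Let $|X|=n$. The number of tuples which do not generate $B$ is $O((b-1)^n)$. The pairs $(a,x)$ with $x$ not injective contribute $O(n^{d-1}b^n)$, and the other pairs are permuted freely by $\Sigma_d\times G$. For each injective~$x$, the sum of $\dim W_{a\circ x}$ over all $a\in B^X$ is $b^{n-d}\dim W$. The formula follows.

(b) In this case $\widetilde\Phi_W$ is the direct sum of the translates of $\widetilde\Phi_{W_1}$ by the elements of $\Sigma_d\times G$.
\end{proof}

Congruences provide examples of modules. Let $\theta$ be a congruence of~$A$, let $B=A/\theta$, and let $J=J_\theta$. For $a\in B^X$, let $F_a\subseteq F_A(X)$ be the span of the tuples lying over~$a$. By Lemma~\ref{ideals}, $J^m(X)$ is the direct sum of the spaces $J^m_a=J^m(X)\cap F_a$. The space $J_a$ consists of the elements of $F_a$ with coefficient sum zero. If $z\in A^X$ lies over~$a$, then
\begin{equation}\label{expand}
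F_a=\bigotimes_{x\in X}\big(k[z_x]\oplus J_{a_x}\big)\,.
\end{equation}
After expansion, the summands with at least $m$ factors $J_{a_x}$ lie in~$J_a^m$. Hence $\dim F_a/J_a^m=O(|X|^{m-1})$, uniformly in~$a$.

\begin{lemma}\label{conormal}
Let $\Omega_a=J_a/J_a^2$. The projections induce an isomorphism $\Omega_a\cong\bigoplus_{x\in X}\Omega_{a_x}$. The space $\Omega=\bigoplus_{c\in B}\Omega_c$ is a $\CU_B$-module, in which the elements $\partial_xt(a)$ act as the components of the map $\Omega_a\to\Omega_{t(a)}$ induced by~$t$.
\end{lemma}

\begin{proof}
The summands of (\ref{expand}) with exactly one factor $J_{a_x}$ give a surjection from $\bigoplus_x\Omega_{a_x}$ onto~$\Omega_a$. Its composite with the projections is the identity, because deleting the coordinate $x$ kills a tensor having a factor in~$J_{a_x}$. This proves the first statement. A morphism $f$ now acts on $\Omega_a$ by the matrix $(\partial_xf_y(a))$, so the relations of $\CU_B$ hold by functoriality.
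\end{proof}


\section{Graded functors}\label{S-graded}

\noindent
In this section, the integer $b$ is fixed. We study a class of functors for which the second integer $d$ can also be read algebraically.

If $|B|=b$ and $a\in\Gen(X,B)$, let $\theta_a$ be the kernel of the homomorphism $L(X)\to B$ defined by~$a$. Every congruence of index $b$ has this form, and $\theta_a=\theta_{a'}$ if and only if an isomorphism carries $a$ to~$a'$. In particular, for fixed~$a$, the congruences $\theta_{(a,c)}$ with $c\in B^Y$ are pairwise distinct.

\begin{definition}
A {\em graded functor} is a finitely generated functor $M$ with decompositions $M(X)=\bigoplus_\theta M_\theta$, indexed by the congruences of $L(X)$ of index~$b$, such that $f\cdot M_a\subseteq M_{f(a)}$ for every morphism $f$ and every generating tuple~$a$. Here $M_a$ means $M_{\theta_a}$, and $M_{f(a)}$ means $0$ if $f(a)$ does not generate the algebra.
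\end{definition}

For example, $\Phi_W$ is graded, $(a,x,v)$ being placed in grade~$\theta_a$.

\begin{lemma}\label{nonzero}
Let $M$ be graded and $0\neq u\in M_a$. Then $\Ann(u)\subseteq J_{\theta_a}$.
\end{lemma}

\begin{proof}
Let $\sum_c\lambda_c[c]$ be the image of $w$ in~$F_B(Y)$. The component of $u*w$ in $M_{(a,c)}$ is mapped to $\lambda_cu$ by the projection which deletes~$Y$. So $u*w=0$ forces $\lambda_c=0$ for all~$c$.
\end{proof}

\begin{definition}
Let $M$ be graded, $a\in\Gen(X,B)$, and $c\in B^Y$, where $Y$ may be empty. The {\em cross effect} $M(a\mid c)$ is the set of elements of $M_{(a,c)}$ killed by each projection deleting one coordinate $y\in Y$. Its {\em order} is~$|Y|$.
\end{definition}

Choose $s_y\in L(X)$ with $s_y(a)=c_y$, and let $e_y$ be the endomorphism of $X\sqcup Y$ which replaces the coordinate $y$ by~$s_y$. The $e_y$ are commuting idempotents fixing $(a,c)$, and $e_y$ is the projection deleting $y$ followed by a section of it. Thus $M(a\mid c)$ is the image of the idempotent $\prod_y(1-e_y)$ on~$M_{(a,c)}$. It follows that cross effects are exact on graded functors, and that
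\begin{equation}\label{cross}
M_{(a,c)}\cong\bigoplus_{Y'\subseteq Y}M(a\mid c_{|Y'})\,.
\end{equation}

\begin{lemma}\label{degree}
Let $M$ be a graded functor and $d\geq0$.
\begin{enumerate}
\item[(a)] $M$ lies in $\CF^-_{b,d}$ if and only if its cross effects of order $d$ are all zero.
\item[(b)] If $M$ lies in $\CF_{b,d}$ and $u\in M_\theta$, then $J_\theta^{d+1}\subseteq\Ann(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the cross effects of order $d$ vanish. Then so do those of higher order, since each of them is contained in one of order~$d$. Any generating tuple $z$ of length $n$ has a generating subtuple of length at most~$b$. So (\ref{cross}) gives $\dim M_z=O(n^{d-1})$, uniformly in~$z$, and $M$ lies in~$\CF^-_{b,d}$.

Suppose now that $M(a\mid c)\neq0$, with $c\in B^d$. The proportion of tuples $z\in B^n$ in which every element of $B$ occurs at least $n/2b$ times tends to~$1$. For large~$n$, such a tuple contains $a$ as a subtuple, and it restricts to a rearrangement of $c$ on at least $\kappa n^d$ subsets of the remaining coordinates, for some constant $\kappa>0$. By~(\ref{cross}), $\dim M_z\geq\kappa n^d$. Each grade comes from $|\Aut(B)|$ tuples, so $M$ is not in~$\CF^-_{b,d}$.

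(b) Let $\theta=\theta_a$. The ideal $J_\theta^{d+1}$ is generated by the elements $w=\bigotimes_{i=0}^d([s_i]-[t_i])$ with $s_i(a)=t_i(a)$. The element $u*w$ lies in a cross effect of order $d+1$, which is zero by~(a).
\end{proof}

The next result says that the grading is respected by all subfunctors, up to small ones.

\begin{lemma}\label{hull}
Let $M$ be a graded functor lying in $\CF_{b,d}$ for some~$d$, and let $N$ be any subfunctor. Let $N^{gr}$ be the subfunctor generated by the homogeneous components of the elements of~$N$. Then $N^{gr}$ is graded and $N^{gr}/N$ is small.
\end{lemma}

\begin{proof}
A subfunctor generated by homogeneous elements is graded. Since $N^{gr}$ is finitely generated, it suffices to show that, for $u=\sum_\psi u_\psi\in N(E)$, the class $\bar u_\theta\in(M/N)(E)$ of each component generates a small functor. We have $\bar u_\theta=-\sum_{\psi\neq\theta}\bar u_\psi$. By Lemma~\ref{degree}, $\Ann(\bar u_\theta)$ therefore contains both $J_\theta^{d+1}$ and $\prod_{\psi\neq\theta}J_\psi^{d+1}$. If $\Ann(\bar u_\theta)\subseteq J_\chi$, then $\chi$ contains two distinct congruences of index~$b$, by Lemma~\ref{ideals}(c). So $\chi$ has index $<b$ and Proposition~\ref{support} applies.
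\end{proof}


\section{The layers of the growth filtration}\label{S-layers}

\noindent
We fix $b$ and $d$ and determine the quotient category $\CF_{b,d}/\CF^-_{b,d}$. We first describe the subfunctors of~$\Phi_W$, and then show that the functors $\Phi_W$ account for all objects.

Let $W$ be a $\Lambda_{B,d}$-module, with $|B|=b$. For $a\in\Gen(X,B)$, $c\in B^d$, and $v\in W_c$, define
$$\ce av=\sum_{\gamma\in\Sigma_d\times G}\gamma\big((a,c),\,(1,\ldots,d),\,v\big)\;\in\Phi_W(X\sqcup\sou d)\,.$$
The projection deleting $j\in\sou d$ kills the summand indexed by $((a,c),x)$ if $j$ occurs in~$x$, and is injective on the sum of the other summands. So the cross effect $\Phi_W(a\mid c)$ consists of the fixed points supported on the rearrangements of $(1,\ldots,d)$. In other words, $v\mapsto\ce av$ is an isomorphism from $W_c$ onto $\Phi_W(a\mid c)$. The definitions give
\begin{equation}\label{base}
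\ce{ga}{gv}=\ce av\qquad\text{and}\qquad(f\times\Id)\cdot\ce av=\ce{f(a)}v\,,
\end{equation}
whenever $g\in G$ and $f(a)$ generates~$B$.

Let $H$ be the monoid of endomorphisms of the object $B\sqcup\sou d$ generated by the permutations of $\sou d$ and by $\Pi^d$. Here $(p_1,\ldots,p_d)$ keeps the coordinates in $B$ and applies $p_j$ to the coordinate~$j$. Thus $H=\Pi^d\rtimes\Sigma_d$ acts on~$W$, and
\begin{equation}\label{action}
h\cdot\ce\iota v=\ce\iota{hv}\qquad(h\in H)\,.
\end{equation}
Since the elements $p'(c)$ span~$\CU_B$, the $(\CU_B^{\otimes d}\rtimes\Sigma_d)$-submodule generated by an element $v\in W_c$ is spanned by the elements~$hv$.

\begin{proposition}\label{subobjects}
Let $N$ be a graded subfunctor of~$\Phi_W$. There is a submodule $W'$ of $W$ such that $N$ and $\Phi_{W'}$ have the same cross effects of order~$d$. Moreover, $(N+\Phi_{W'})/(N\cap\Phi_{W'})$ is negligible.
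\end{proposition}

\begin{proof}
Let $W'_c=\{v\in W_c\mid\ce av\in N\}$. Any generating tuple is mapped to any other by some morphism, so (\ref{base}) shows that $W'_c$ does not depend on $a$ and that $W'=\bigoplus W'_c$ is stable under~$G$. By~(\ref{action}), it is a submodule. The last statement follows from the exactness of cross effects and Lemma~\ref{degree}.
\end{proof}

\begin{notation}
Let $\theta$ be a congruence of index $b$ of~$A$ and let $B=A/\theta$. With the notation of~(\ref{expand}), put, for $m\geq1$,
$$Q_{\theta,m}(X)=\bigoplus_{a\in\Gen(X,B)}F_a/J_a^m\,.$$
This is a quotient of~$F_A$. It is a graded functor and it lies in $\CF_{b,m-1}$.
\end{notation}

\begin{proposition}\label{embedding}
In the category $\CF_{b,d}/\CF^-_{b,d}$, the object $Q_{\theta,d+1}$ embeds in $\Phi_W$ for some $\Lambda_{B,d}$-module~$W$.
\end{proposition}

\begin{proof}
Consider the functor
$$T(X)=\bigoplus_{a\in\Gen(X,B)}(F_a/J_a^2)^{\otimes d}\,,$$
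on which morphisms act diagonally, and by zero when $f(a)$ does not generate~$B$. By Lemma~\ref{conormal}, its subfunctor $T'(X)=\bigoplus_a\Omega_a^{\otimes d}$ is $\widetilde\Phi_{\Omega^{\otimes d}}$, which has the form $\Phi_W$ by Lemma~\ref{Phi}. As $\Omega_a$ has codimension one in $F_a/J_a^2$, the quotient $T/T'$ has dimension $O(n^{d-1}b^n)$. It is therefore enough to find a morphism $\delta:Q_{\theta,d+1}\to T$ with negligible kernel.

Define $\delta([z])=[z]^{\otimes d}$. In Lemma~\ref{ideals}(b) with $m=d+1$, the class modulo $J^2$ of $[p(a_{1,\eps_1},\ldots,a_{m,\eps_m})]$ is a function of $\eps$ of degree at most~$1$. Its $d$-th tensor power has degree at most~$d$, hence has alternating sum zero. So $\delta$ kills $J^{d+1}$ and defines a morphism of functors.

Fix $a$ and a tuple $z$ over it, and choose a complement $C_x$ of $J^2_{a_x}$ in~$J_{a_x}$. For a subset $Y\subseteq X$ of cardinality~$d$, let
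$$Z_Y=\bigotimes_{x\in Y}C_x\otimes\bigotimes_{x\notin Y}k[z_x]\,,\qquad\text{and let}\quad Z=\bigoplus_YZ_Y\subseteq F_a\,.$$
The space $Z+J_a^{d+1}$ contains all the summands of (\ref{expand}) with at least $d$ factors~$J_{a_x}$. So its codimension is $O(n^{d-1})$, and it remains to see that $\delta$ is injective on~$Z$.

Let $Y=\{x_1,\ldots,x_d\}$ and compose $\delta$ with the map which projects the $i$-th tensor factor onto the coordinate~$x_i$. The composite is the projection $F_a\to\bigotimes_iF_{a_{x_i}}$ deleting $X-Y$, followed by reduction of each factor modulo~$J^2$. It is injective on $Z_Y$ and kills $Z_{Y'}$ for $Y'\neq Y$. This proves the injectivity.
\end{proof}

The following step carries an arbitrary functor into the graded setting.

\begin{proposition}\label{quotient}
Let $M=\langle u\rangle$ be in $\CF_{b,d}$, where $u\in M(E)$. There is a morphism $M\to M'$ with small kernel and cokernel, where $M'$ is a quotient of $\bigoplus_\theta Q_{\theta,d+1}$, the sum running over the congruences of $L(E)$ of index~$b$.
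\end{proposition}

\begin{proof}
Put $A=L(E)$. Let $\Theta$ be the set of congruences of $A$ of index at most~$b$, and $\Theta_b$ the subset of those of index~$b$. By Proposition~\ref{support} and Lemma~\ref{ideals}(d), $\Ann(u)$ contains $I=\prod_{\theta\in\Theta}J_\theta^m$ for some $m\geq1$. Thus $M=(F_A/I)/N$ for some subfunctor~$N$. We claim that the natural morphism
$$\pi:F_A/I\longrightarrow Q=\bigoplus_{\theta\in\Theta_b}Q_{\theta,m}$$
has small kernel and cokernel. For the cokernel, this follows from Lemma~\ref{hull}, because $Q$ is generated by the homogeneous components of $\pi([\xi_E])$.

Let $K=\bigcap_{\theta\in\Theta_b}J_\theta^m$. The kernel of $F_A/J_\theta^m\to Q_{\theta,m}$ has dimension $O(n^{m-1}(b-1)^n)$. So we only have to show that $K/I$ is small. Let $v=\sum_z\lambda_z[z]\in K(X)$. It is a projection of $[\xi_E]\otimes v$, whose class in $F_A/I$ we denote by~$\bar v$. By Proposition~\ref{support}, it suffices to find, for each congruence $\chi$ of $L(E\sqcup X)$ of index at least~$b$, an element $w\in\Ann(\bar v)$ outside~$J_\chi$. For $z\in A^X$, let $\phi_z:L(E\sqcup X)\to A$ be the homomorphism sending the generators to $(\xi_E,z)$. It is the identity on the subalgebra~$A$, and
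$$([\xi_E]\otimes v)*w=\sum_z\lambda_z\,[\xi_E]\otimes[z]\otimes\phi_z(w)\,.$$

Suppose first that $\chi$ contains none of the congruences $\phi_z^{-1}(\theta)$, for $z\in A^X$ and $\theta\in\Theta$. By Lemma~\ref{ideals}(c), the product of all the ideals $J^m_{\phi_z^{-1}(\theta)}$ has an element $w$ outside~$J_\chi$. Then $\phi_z(w)\in I$ for every~$z$, so $w\in\Ann(\bar v)$.

Suppose next that $\chi\supseteq\phi_z^{-1}(\theta)$. Comparing indices, we get $\theta\in\Theta_b$ and $\chi=\phi_z^{-1}(\theta)$, so that $\chi$ restricts to $\theta$ on~$A$. No other member of $\Theta$ is contained in~$\theta$, hence the ideal $\prod_{\psi\in\Theta-\{\theta\}}J_\psi^m$ of $F_A$ has an element $w$ outside~$J_\theta$. Viewed in $F_{L(E\sqcup X)}$, it lies outside $J_\chi$, and
$$([\xi_E]\otimes v)*w=[\xi_E]\otimes v\otimes w\in I\,,$$
because $v\in J_\theta^m$. This proves the claim.

Now let $M'=Q/\pi(N)^{gr}$. By the claim and Lemma~\ref{hull}, the morphism $M\to M'$ has small kernel and cokernel. In particular, the graded functor $M'$ lies in~$\CF_{b,d}$. It is generated by the images $u_\theta\in M'_\theta$ of the generators $[\xi_E]$ of the functors~$Q_{\theta,m}$. By Lemma~\ref{degree}, $J_\theta^{d+1}\cdot u_\theta=0$. Hence the morphism $F_A\to M'$ defined by $u_\theta$ factors through~$Q_{\theta,d+1}$.
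\end{proof}

We can now prove the first main theorem.

\begin{theorem}\label{layers}
Let $\CV$ be a locally finite variety, let $k$ be a field, and let $b\geq1$ and $d\geq0$. The assignment $(W_B)\mapsto\bigoplus_B\Phi_{W_B}$ induces an equivalence of categories
$$\prod_{|B|=b}\Lambda_{B,d}\text{\rm-mod}\;\longrightarrow\;\CF_{b,d}\big/\CF^-_{b,d}\,,$$
where $B$ runs over the algebras of cardinality $b$ in~$\CV$, up to isomorphism.
\end{theorem}

\begin{proof}
Call this functor~$\Phi$. Taking fixed points is left exact, so Lemma~\ref{Phi}(a) shows that $\Phi$ is exact and kills no nonzero object. Hence it is faithful and reflects isomorphisms.

A subobject of $\Phi(W)$ in the quotient category is represented by a subfunctor, which we may take to be graded by Lemma~\ref{hull}. Nonisomorphic algebras $B$ give different grades, so this subfunctor is a sum of graded subfunctors of the~$\Phi_{W_B}$. By Proposition~\ref{subobjects}, the subobject is $\Phi(W')$ for some submodule $W'$ of~$W$.

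In particular, the graph of a morphism $\Phi(W_1)\to\Phi(W_2)$ is $\Phi(W')$ for some $W'\subseteq W_1\oplus W_2$. The projection $W'\to W_1$ is an isomorphism, since it becomes one under~$\Phi$. So $W'$ is the graph of a homomorphism, and $\Phi$ is full.

We also see that the essential image of $\Phi$ is closed under subobjects, quotients, and finite direct sums. By Propositions~\ref{embedding} and~\ref{quotient}, it contains every functor in $\CF_{b,d}$ generated by one element. Any object of $\CF_{b,d}$ is a finite sum of such subfunctors, so $\Phi$ is essentially surjective.
\end{proof}


\section{The parametrization of simple functors}\label{S-simple}

\noindent
By a {\em triple}, we mean $(B,d,W)$ where $B$ is a finite algebra in~$\CV$, $d\geq0$, and $W$ is a simple $\Lambda_{B,d}$-module. Triples are taken up to isomorphism. We attach a functor to each triple and decide when it contains a simple functor.

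\begin{notation}
Let $N$ be the subfunctor of $\Phi_W$ generated by the cross effects of order~$d$. Let $N_0$ be the sum of the graded subfunctors of $N$ whose cross effects of order $d$ are zero. We define $P_{B,d,W}=N/N_0$.
\end{notation}

\begin{lemma}\label{prime}
Let $P=P_{B,d,W}$ and $b=|B|$.
\begin{enumerate}
\item[(a)] $P$ is graded and has the same cross effects of order $d$ as~$\Phi_W$. It is isomorphic to $\Phi_W$ in $\CF_{b,d}/\CF^-_{b,d}$.
\item[(b)] If $P'$ is a nonzero subfunctor of~$P$, then $P/P'$ is small.
\item[(c)] Any two nonzero subfunctors of $P$ have nonzero intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the exactness of cross effects and Lemma~\ref{degree}. Since $W$ is simple, Proposition~\ref{subobjects} shows that a graded subfunctor of $N$ is either contained in $N_0$ or equal to~$N$. Therefore $(P')^{gr}=P$, and (b) follows from Lemma~\ref{hull}. If (c) failed, $P$ would embed in a sum of two small functors, contrary to~(a).
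\end{proof}

\begin{theorem}\label{injectives}
\leavevmode
\begin{enumerate}
\item[(a)] Every nonzero functor has a nonzero subfunctor which embeds in some $P_{B,d,W}$. No nonzero functor embeds in $P_{B,d,W}$ for two different triples.
\item[(b)] Every finitely generated functor has a finite filtration whose factors embed in functors $P_{B,d,W}$.
\item[(c)] Taking the injective hull of $P_{B,d,W}$ gives a bijection between the triples and the isomorphism classes of indecomposable injective functors.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose a nonzero finitely generated subfunctor $M$ of minimal type $(b,d)$. It has no nonzero negligible subfunctor. By Theorem~\ref{layers}, some $P=P_{B,d,W}$ embeds in $M$ in the quotient category. This embedding is represented by a morphism $P'\to M$ with negligible kernel, where $0\neq P'\subseteq P$. The kernel is zero by Lemma~\ref{prime}. The same lemma shows that a nonzero subfunctor of $P$ has type $(|B|,d)$ and corresponds to $W$ under Theorem~\ref{layers}, so it determines the triple.

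(b) This follows from (a), because finitely generated functors are noetherian.

(c) The injective hull of $P_{B,d,W}$ is indecomposable by Lemma~\ref{prime}(c). An indecomposable injective is the injective hull of each of its nonzero subfunctors, and any two of these meet. Now use~(a).
\end{proof}

We come to the condition which singles out the simple functors. Recall that the monoid $\Pi$ acts on $k[B]=F_B(1)$ and on every $\CU_B$-module.

\begin{definition}\label{reduced}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\alpha\neq\beta$ in~$B$ and let $t\in L(B\sqcup\{\tau\}\sqcup\sou m)$. For $\eps\in\{0,1\}^m$, let $t_\eps\in\Pi$ be obtained by replacing each variable $i\in\sou m$ by the variable $\alpha$ if $\eps_i=0$ and by $\beta$ if $\eps_i=1$. The element $\sum_\eps(-1)^{|\eps|}t_\eps$ of $k\Pi$ is called an {\em $(\alpha,\beta)$-difference of order~$m$}.
\item[(b)] Let $(B,d,W)$ be a triple and let $W_0$ be a simple $(\CU_B^{\otimes d}\rtimes\Sigma_d)$-submodule of~$W$. If $d\geq1$, let $\Pi$ act on $W_0$ through the first tensor factor. The triple is {\em reduced} if, for all $\alpha\neq\beta$ and all $m\geq1$, some $(\alpha,\beta)$-difference of order $m$ has a nonzero action on $k[B]$ or, when $d\geq1$, on~$W_0$.
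\end{enumerate}
\end{definition}

The proof below applies to any choice of~$W_0$, so the condition does not depend on this choice.

\begin{theorem}\label{simples}
Let $\CV$ be a locally finite variety and let $k$ be a field.
\begin{enumerate}
\item[(a)] The functor $P_{B,d,W}$ has a simple subfunctor if and only if $(B,d,W)$ is reduced. This subfunctor $S_{B,d,W}$ is then unique.
\item[(b)] The map $(B,d,W)\mapsto S_{B,d,W}$ is a bijection between the reduced triples and the isomorphism classes of simple functors.
\item[(c)] As $n$ tends to infinity,
$$\dim S_{B,d,W}(n)\;\sim\;\frac{\dim W}{d!\,|\Aut(B)|\,|B|^d}\;n^d\,|B|^n\,.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from (a) and Theorem~\ref{injectives}, and (c) follows from Lemmas~\ref{prime} and~\ref{Phi}. We prove~(a). Put $P=P_{B,d,W}$ and $b=|B|$. By Lemma~\ref{prime}, a simple subfunctor of $P$ is contained in every nonzero subfunctor, whence uniqueness. If $b=1$, the triple is reduced, and $P$ is simple because small functors are zero. So assume that $b\geq2$. Let $E=B\sqcup\sou d$. Choose $c^0\in B^d$ and $0\neq v_0\in W_0\cap W_{c^0}$, and let
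$$u=\ce\iota{v_0}\in P(E)\,.$$
This is a nonzero homogeneous element, of grade $\theta=\theta_a$ where $a=(\iota,c^0)$.

\medskip
Suppose that the triple is not reduced. There are $\alpha\neq\beta$ and $r\geq1$ such that all $(\alpha,\beta)$-differences of order $r$ vanish on $k[B]$ and, if $d\geq1$, on~$W_0$. The latter holds through each tensor factor, since $W_0$ is stable under~$\Sigma_d$. By Lemma~\ref{nonzero}, the element
$$u_m=u*([\alpha]-[\beta])^{\otimes m}$$
is nonzero for every~$m$. We claim that $\langle u_m\rangle(Y)=0$ when $m\geq(|Y|+d)\,r$. A simple subfunctor of $P$ would then vanish on every set~$Y$, which is absurd.

Let $f\in\CT(Y,E\sqcup\sou m)$. Then $f\cdot u_m=\sum_\eps(-1)^{|\eps|}f_\eps\cdot u$, where $f_\eps$ is obtained from $f$ by the substitution of Definition~\ref{reduced}. The element $u$ is the class of the sum of the translates of $\tilde u=(a,(1,\ldots,d),v_0)\in\widetilde\Phi_W(E)$. So it suffices to show that $\sum_\eps(-1)^{|\eps|}f_\eps\cdot\tilde u=0$. For $z\in\Gen(Y,B)$ and $y\in Y^d$, the component of $f_\eps\cdot\tilde u$ indexed by $(z,y)$ is
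$$\prod_{x\in Y}\mathbf 1\big(f_{\eps,x}(a)=z_x\big)\cdot\big(\partial_1f_{\eps,y_1}(a)\otimes\cdots\otimes\partial_df_{\eps,y_d}(a)\big)v_0\,,$$
where $\mathbf 1(\cdot)$ is $1$ or $0$ according to the truth of the statement. Each of the first $|Y|$ factors is a matrix coefficient of some $t_\eps$ acting on~$k[B]$. Each $\partial_jf_{\eps,y_j}(a)$ has the form $t_\eps'(c^0_j)$, and acts on $W_0$ as $t_\eps$ composed with the idempotent~$1_{c^0_j}$. An alternating sum of the $t_\eps$ over an $r$-dimensional face is, up to sign, a difference of order~$r$. So all $|Y|+d$ factors have degree $<r$ as functions of~$\eps$. The component has degree $<m$ and its alternating sum is zero, as claimed.

\medskip
Suppose now that the triple is reduced. Let $\{\alpha_j,\beta_j\}$, for $1\leq j\leq s$, be the two-element subsets of~$B$. We shall prove that $P'(E\sqcup\sou s)\neq0$ for every nonzero subfunctor $P'$ of~$P$. This is enough: if $P'$ is chosen with this evaluation of minimal dimension, then the subfunctor generated by this evaluation is simple.

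Let $\bar u$ be the class of $u$ in $P/P'$. If $\Ann(\bar u)\subseteq J_\chi$, then $\chi\supseteq\theta$ by Lemma~\ref{degree}, and $\chi$ has index $<b$ because $P/P'$ is small. So $\chi$ identifies the variables $\alpha_j$ and $\beta_j$ for some~$j$. By Lemma~\ref{ideals}(d), there is $m\geq1$ such that
$$w=\bigotimes_{j=1}^s([\alpha_j]-[\beta_j])^{\otimes m}\in\Ann(\bar u)\,.$$
We must compress $w$ into a number of coordinates independent of~$m$.

For $j=1,\ldots,s$, we construct $z_j\in B$, $c^j\in B^d$, and elements $h_{j,\eps}\in H$ and $q_{j,\eps}\in L(B)$ indexed by $\eps\in\{0,1\}^m$, with the following properties. If $q_{j,\eps}(\iota)=z_j$, then $h_{j,\eps}$ maps $(\iota,c^{j-1})$ to $(\iota,c^j)$. Moreover
$$v_j:=\sum_{\eps\,:\;q_{j,\eps}(\iota)=z_j}(-1)^{|\eps|}\,h_{j,\eps}\,v_{j-1}$$
is a nonzero element of $W_0\cap W_{c^j}$. Let $\rho=\sum(-1)^{|\eps|}t_\eps$ be an $(\alpha_j,\beta_j)$-difference of order $m$ given by Definition~\ref{reduced}. In both cases below we choose some $e\in B$, and $q_{j,\eps}$ is then obtained from $t_\eps$ by replacing $\tau$ by the variable~$e$, so that $q_{j,\eps}(\iota)=t_\eps(e)$.
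\begin{itemize}
\item If $\rho$ is nonzero on~$k[B]$, choose $e$ and $z_j$ such that $[z_j]$ occurs in~$\rho[e]$. Take $h_{j,\eps}=1$ and $c^j=c^{j-1}$. Then $v_j$ is a nonzero multiple of~$v_{j-1}$.
\item Otherwise $\rho$ is nonzero on~$W_0$. Since $W_0$ is simple, it is spanned by the elements $hv_{j-1}$, so $\rho\,hv_{j-1}\neq0$ for some $h\in H$. Let $h(\iota,c^{j-1})=(\iota,c)$, let $e=c_1$, and let $h_{j,\eps}=(t_\eps,1,\ldots,1)\,h$. Choose $z_j$ such that $\rho\,hv_{j-1}$ has a nonzero component in~$W_{c^j}$, where $c^j=(z_j,c_2,\ldots,c_d)$. This component is~$v_j$.
\end{itemize}

Consider the following element of $k\CT(E\sqcup\sou s,E)$:
$$f=\sum_{\eps^1,\ldots,\eps^s}(-1)^{|\eps^1|+\cdots+|\eps^s|}\;\big[\,h_{s,\eps^s}\cdots h_{1,\eps^1},\;q_{1,\eps^1},\ldots,q_{s,\eps^s}\big]\,.$$
All the tuples in this sum come from a single tuple of terms, by substituting the tuples occurring in~$w$. So $f$ is the image of $w$ under a polynomial map. Hence $f\in\Ann(\bar u)$ and $f\cdot u\in P'(E\sqcup\sou s)$. The homogeneous component of $f\cdot u$ attached to the tuple $(\iota,c^s,z_1,\ldots,z_s)$ collects exactly the summands with $q_{j,\eps^j}(\iota)=z_j$ for all~$j$. By~(\ref{action}), the projection deleting $\sou s$ maps this component to $\ce\iota{v_s}$, which is nonzero in~$P$. Therefore $f\cdot u\neq0$.
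\end{proof}


\section{Exponential behavior}\label{S-exponential}

\noindent
In this section, we specialize to the case where the enveloping algebras vanish. This is the situation of correspondence functors.

A term $t$ is {\em idempotent} if $t(x,\ldots,x)=x$. It is a {\em Taylor term}~\cite{Ta} if, in addition, for each position $i$ it satisfies an identity $t(\ldots,x,\ldots)=t(\ldots,y,\ldots)$ in the two variables $x$ and~$y$, the displayed entries being in position~$i$. Examples are $x\vee y$ in a lattice and $xy^{-1}z$ in a group.

\begin{proposition}\label{vanishing}
We have $\CU_B=0$ for all $B$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\CV$ has a commutative and associative binary term $+$ such that $(e+1)x=x$, for some integer $e\geq1$ invertible in~$k$.
\item[(b)] $\CV$ has a Taylor term and $k$ has characteristic zero.
\end{enumerate}
\end{proposition}

\begin{proof}
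Fix $c\in B$. We show that the algebra $R=1_c\,\CU_B\,1_c$ is zero. An idempotent term $t$ has {\em coefficients} $\partial_it(c,\ldots,c)\in R$. By the chain rule, coefficients are added when variables are identified and multiplied when terms are composed. In particular, their sum is~$1$.

(a) The coefficients of $x_0+\cdots+x_e$ are all equal to some~$r$, and $(e+1)r=1$. Substituting this term for one of its variables gives a symmetric term with coefficients $r$ and~$r^2$. So $r=r^2$, hence $r=1$ and $e=0$ in~$R$.

(b) Suppose that $R\neq0$ and let $r_1,\ldots,r_m$ be the coefficients of a Taylor term. The $i$-th identity expresses $r_i$ as an integral combination of the other coefficients. Since $\sum r_i=1$, for each nonzero $r\in R$ at least two of the products $rr_i$ are nonzero. So the $q$-fold composite of the term with itself, in $m^q$ variables, has at least $2^q$ nonzero coefficients. Any sum of some of these coefficients is a coefficient of a binary term, so such sums take at most $\ell=|L(\sou2)|$ values. Thus there are at most $\ell$ distinct coefficients and, in characteristic zero, each nonzero one occurs at most $\ell$ times. We get $2^q\leq\ell^2$ for all~$q$, a contradiction.
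\end{proof}

\begin{theorem}\label{exponential}
Suppose that $\CU_B=0$ for all~$B$.
\begin{enumerate}
\item[(a)] The simple functors are parametrized by the pairs $(B,V)$, where $B$ is any finite algebra in $\CV$ and $V$ is a simple $k\Aut(B)$-module. Moreover
$$\dim S_{B,0,V}(n)\sim\frac{\dim V}{|\Aut(B)|}\,|B|^n\,.$$
\item[(b)] A functor $M$ has finite length as soon as $\dim M(n)=O(b^n)$ for some~$b$.
\item[(c)] In this case, there are rational numbers $\kappa_j$ such that $\dim M(n)=\sum_{j\leq b}\kappa_j\,j^n$ for every $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) All triples have $d=0$, and we must see that they are reduced. By Lemma~\ref{conormal}, $J_\theta=J_\theta^2$ for every congruence $\theta$ of~$B$. So $[\alpha]-[\beta]$ lies in the ideal generated by $([\alpha]-[\beta])^{\otimes m}$. Hence some polynomial map $B^m\to B$ sends this tensor to a nonzero element, and this gives the required difference of order~$m$.

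(b) The simple subquotients of $M$ have $|B|\leq b$, so they fall into finitely many isomorphism classes. Choose $n$ such that none of them vanishes at~$\sou n$. Every nonzero subquotient of $M$ has a simple subquotient, hence is nonzero at~$\sou n$. Thus $M$ has length at most $\dim M(n)$.

(c) By (b), we may assume that $M=S_{B,0,V}$, and we use induction on~$|B|$. By Lemma~\ref{prime}, the composition factors of $\Phi_V$ are~$M$, once, and simple functors attached to smaller algebras. Finally
$$\dim\Phi_V(n)=\frac{\dim V}{|\Aut(B)|}\,|\Gen(\sou n,B)|=\frac{\dim V}{|\Aut(B)|}\sum_C\mu(C,B)\,|C|^n\,,$$
where $\mu$ is the M\"obius function of the poset of nonempty subalgebras $C$ of~$B$.
\end{proof}

Case (a) of Proposition~\ref{vanishing} includes the settings of \cite{BT1} and~\cite{Gi}, where $e=1$, and those of \cite{Ku2} and~\cite{DG}, where $e$ is the characteristic of the ring. For correspondences, the simple functors appear here indexed by finite lattices, whereas they are indexed by finite posets in~\cite{BT1}. In that case the exact formula of \cite{BT3} is more precise than ours.


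\section{Examples}\label{S-examples}

\noindent
We finish with three cases in which the enveloping algebras need not vanish. The first is that of groups, where the condition of Definition~\ref{reduced} takes a familiar form.

\begin{theorem}\label{groups}
Let $\CV$ be a locally finite variety of groups and let $k$ have characteristic $p>0$. The simple functors are parametrized by the triples $(B,d,W)$ in which the group $B$ has no nontrivial normal $p$-subgroup.
\end{theorem}

\begin{proof}
Let $\alpha\neq\beta$ in~$B$ and let $K$ be the normal closure of $\alpha^{-1}\beta$. The two-sided ideal $\mathfrak a$ of the group algebra $kB$ generated by $\alpha-\beta$ is the kernel of $kB\to k[B/K]$. It is nilpotent if and only if $K$ is a $p$-group.

If $\mathfrak a$ is not nilpotent, then for each $m$ some product $g_0(\alpha-\beta)g_1\cdots(\alpha-\beta)g_m$ is nonzero, with $g_i\in B$. The term $g_0x_1g_1\cdots x_mg_m$ gives a difference of order $m$ which is nonzero on~$k[B]$.

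Suppose that $\mathfrak a^r=0$. Take any word in elements of $B$ and variables~$x_i^{\pm1}$, and replace $x_i$ by $\alpha$ or $\beta$ according to~$\eps_i$. Each letter $x_i^{\pm1}$ becomes $g+\eps_ig'$ with $g\in B$ and $g'\in\mathfrak a$. So the value of the word in $kB$ has degree $<r$ in~$\eps$. By the chain rule, $t'_\eps(c)$ is a sum over the occurrences of $\tau$ in a word representing~$t$. Each summand depends only on $c$, on the exponent of this occurrence, and on the values in $B$ of the two subwords on either side of it. So it has degree $<2r$. Thus the differences of order $2r$ vanish on $k[B]$ and on every $\CU_B$-module.

It follows that a triple is reduced if and only if none of the subgroups $K$ is a $p$-group, and Theorem~\ref{simples} applies.
\end{proof}

\begin{example}
Let $\CV$ be the variety of sets, so that functors are contravariant functors on nonempty finite sets. Every term is a variable, and $\CU_B$ is the algebra of functions on~$B$. By Theorem~\ref{layers}, $\CF_{b,d}/\CF^-_{b,d}$ is the category of finite-dimensional $(\Sigma_d\times\Sigma_b)$-equivariant families of vector spaces on the set of maps $\sou d\to\sou b$, in any characteristic. All differences of order $2$ vanish, so a triple is reduced only when $b=1$.
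\end{example}

\begin{example}
The condition of being reduced can depend on~$W$. Let $A=\{0,0',1\}$, with the product $xy=x$ except that $0'1=0$, and let $\CV$ be the variety generated by~$A$. Let $B=\{0,1\}$ be the quotient which identifies $0$ and~$0'$. On~$B$, each term depends on one variable only. So the differences of order $2$ vanish on~$k[B]$ and no triple $(B,0,V)$ is reduced.

The value of a term in $A$ depends only on its leftmost argument and on the classes in $B$ of the others. Hence $J^2(1)=0$, and the module $\Omega$ of Lemma~\ref{conormal} is the line spanned by $[0']-[0]$. For $t=(\cdots((\tau x_1)x_2)\cdots)x_m$ and $(\alpha,\beta)=(0,1)$, the element $t_\eps$ acts on $\Omega$ by $1$ if $\eps=0$ and by $0$ otherwise. The corresponding difference is nonzero for every~$m$. The $\Lambda_{B,1}$-module $W$ induced from $\Omega$ is simple of dimension~$2$, and $(B,1,W)$ is reduced. We obtain a simple functor whose dimension is asymptotic to $n\,2^{n-1}$.
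\end{example}


\begin{thebibliography}{DTV}

\bibitem[Be]{Be} J.~M.~Beck, {\em Triples, algebras and cohomology}, Ph.D. thesis, Columbia University, 1967; Repr. Theory Appl. Categ. 2 (2003).

\bibitem[BT1]{BT1} S.~Bouc, J.~Th\'evenaz, Correspondence functors and finiteness conditions, {\em J. Algebra} 495 (2018); arXiv:1902.05447.

\bibitem[BT2]{BT2} S.~Bouc, J.~Th\'evenaz, Correspondence functors and lattices, {\em J. Algebra} 518 (2019); arXiv:1902.05444.

\bibitem[BT3]{BT3} S.~Bouc, J.~Th\'evenaz, The algebra of Boolean matrices, correspondence functors, and simplicity, {\em J. Comb. Algebra} 4 (2020); arXiv:1902.05422.

\bibitem[Dj]{Dj} A.~Djament, Foncteurs en grassmanniennes, filtration de Krull et cohomologie des foncteurs, {\em M\'em. Soc. Math. Fr.} 111 (2007).

\bibitem[DG]{DG} A.~Djament, T.~Gaujal, Repr\'esentations g\'en\'eriques des groupes lin\'eaires finis en in\'egale caract\'eristique, arXiv:2305.02581.

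\bibitem[DTV]{DTV} A.~Djament, A.~Touz\'e, C.~Vespa, D\'ecompositions \`a la Steinberg sur une cat\'egorie additive, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023); arXiv:1904.09190.

\bibitem[DV]{DV} A.~Djament, C.~Vespa, Foncteurs faiblement polynomiaux, {\em Int. Math. Res. Not.} (2019).

\bibitem[EM]{EM} S.~Eilenberg, S.~Mac~Lane, On the groups $H(\Pi,n)$, II, {\em Ann. of Math.} 60 (1954).

\bibitem[Ga]{Ga} P.~Gabriel, Des cat\'egories ab\'eliennes, {\em Bull. Soc. Math. France} 90 (1962).

\bibitem[Gi]{Gi} A.~Gitlin, New examples of dimension zero categories, arXiv:1709.06971.

\bibitem[Ku1]{Ku1} N.~J.~Kuhn, Generic representations of the finite general linear groups and the Steenrod algebra, II, {\em K-Theory} 8 (1994).

\bibitem[Ku2]{Ku2} N.~J.~Kuhn, Generic representation theory of finite fields in nondescribing characteristic, {\em Adv. Math.} 272 (2015).

\bibitem[Pi]{Pi} T.~Pirashvili, Polynomial functors, {\em Trudy Tbiliss. Mat. Inst. Razmadze} 91 (1988).

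\bibitem[Po]{Po} G.~Powell, The structure of indecomposable injectives in generic representation theory, {\em Trans. Amer. Math. Soc.} 350 (1998).

\bibitem[SS]{SS} S.~Sam, A.~Snowden, Gr\"obner methods for representations of combinatorial categories, {\em J. Amer. Math. Soc.} 30 (2017).

\bibitem[Ta]{Ta} W.~Taylor, Varieties obeying homotopy laws, {\em Canad. J. Math.} 29 (1977).

\bibitem[To]{To} P.~Tosteson, Categorifications of rational Hilbert series and characters of $\mathrm{FS}^{\mathrm{op}}$ modules, {\em Algebra Number Theory} 16 (2022).

\bibitem[WG]{WG} J.~D.~Wiltshire-Gordon, Categories of dimension zero, {\em Proc. Amer. Math. Soc.} 147 (2019); arXiv:1508.04107.

\end{thebibliography}

\end{document}
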